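\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Inv}{\mathbf{Inv}}
\newcommand{\RE}{\mathbf{RE}}

\title{Sparse space-time models: a short martingale proof\\
of the concentration and Lasso bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

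\begin{document}
\maketitle

\begin{abstract}
Ost and Reynaud-Bouret proved concentration inequalities, lower bounds on
Gram matrices and sharp Lasso oracle inequalities for partially observed
infinite neuronal networks. We give a short proof of these results whose only
external tool is the Azuma--Hoeffding inequality. It uses no perfect
simulation, genealogies, independent blocks or matrix concentration. The
bounds are slightly better than the original ones. The proof also shows that
the restricted eigenvalue theorem and the final oracle inequality hold without
any space-time decomposition.
\end{abstract}

\section{Introduction}

Fast rates for the Lasso rest on a lower bound for the Gram matrix $G$, such
as invertibility or the Restricted Eigenvalue (RE) condition of \citet{BRT}.
When the covariates are past values of the process to be predicted, this bound
has to be deduced from the dynamics. \citet{HRR} did so for finite, fully
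observed Hawkes networks. \citet{OR}, hereafter [OR], treated discrete-time
networks that may be infinite, with finitely many recorded neurons and no
parametric model. Their main result is that $G$ is invertible, or satisfies
RE, with high probability (their Theorems 5 and 6), so that a sharp oracle
inequality holds with high probability (their Theorem 1 and Corollary 1). Its
core is a pair of concentration inequalities (their Theorems 3 and 4).

The proof in [OR] has several stages. The process is rebuilt by a perfect
simulation algorithm in the manner of \citet{GL}. The random genealogy of a
site is shown to be finite, and the Laplace transform of its depth is bounded.
Following \citet{Vie}, one auxiliary process is then built for each block of
time, agreeing with the original on that block outside an exceptional event.
Odd and even blocks are treated separately, by Hoeffding's inequality and by
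its matrix version \citep{Tro}. Finally, $\E(G)$ is estimated by a change of
measure.

We know of no later proof of these theorems. General Gaussian concentration
bounds for dependent processes have since been obtained by \citet{CGT23,CGT26}
and \citet{AD}. They are bounded-difference inequalities. Applied directly to
an average of $T$ functions of a sliding window of length $m$, they give a
variance term of order $m^2/T$, because each time enters $m$ summands. The
bound of [OR] is linear in $m$ and logarithmic in the number of observed
neurons.

Our aim is to prove all the statements above by three short arguments.
\begin{enumerate}
\item Run the network from two different pasts with the same random numbers.
By induction on $t$, the two copies differ at a given neuron at time $t$ with
probability at most $e^{-\theta t}$. The sparsity assumption of [OR] is
exactly the induction step, and it is used nowhere else.
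\item Observe the Doob martingale of the sum only once every $B$ steps, where
$B$ is the time needed to forget the past. It has about $T/B$ increments of
size $O(B)$, so the Azuma--Hoeffding inequality gives the variance term $B/T$.
The matrix inequality follows entry by entry.
\item For the explicit dictionaries, center $G$ at a conditional expectation
rather than at $\E(G)$. The network then does not have to forget its past at
all.
\end{enumerate}
The correspondence with [OR] is as follows. Assumptions are numbered as there.
\begin{center}
\begin{tabular}{llll}
\hline
Result & In [OR] & Here & Assumptions used here\\
\hline
Oracle inequality, given RE & Theorem 1 & Theorem \ref{t:oracle} & none\\
Scalar and matrix concentration & Theorems 3, 4 & Theorem \ref{t:conc} & 1, 2, 3\\
Invertibility of $G$ & Theorem 5 & Theorem \ref{t:inv}(a) & 1, 2, 3\\
Final oracle inequality & Corollary 1 & Corollary \ref{c:final} & 1, 4 (instead of 1--4)\\
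RE for the Hawkes dictionary & Theorem 6 & Theorem \ref{t:RE} & 1, 4 (instead of 1--4)\\
\hline
\end{tabular}
\end{center}

The techniques are classical, and our contribution is to show that they
suffice. The first argument is the contraction method of \citet{Vas} and
\citet{Dob}; see \citet{CSSW} for a related coupling of Hawkes processes. The
second is the martingale approximation of \citet{Gor}, used for Hoeffding
bounds by \citet{GO}, with time grouped into blocks as in \citet{Pau}.
Inequalities of the resulting type are in \citet[Chapter 2]{Rio}. The third
follows the idea of \citet{HRW} and \citet{SMTJR} that conditional variances
bound a Gram matrix from below. The passage from small correlations to RE is
the coherence argument of \citet{BRT}. For Theorem~\ref{t:oracle}, which [OR]
also regard as classical, we claim nothing new: we include the standard proof
\citep{KLT,BLT} for completeness.

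Section \ref{s:frame} fixes the model and Section \ref{s:lasso} the estimator.
The concentration inequalities are stated in Section \ref{s:conc} and the
bounds on $G$ in Section \ref{s:gram}. Section \ref{s:concl} concludes, and
Section \ref{s:proofs} contains the proofs.

\section{Framework and notation}\label{s:frame}

Let $I$ be a countable set of neurons and let
$\mathbf X=(X_{i,t})_{i\in I,t\in\Z}$ be a $\{0,1\}$-valued process,
stationary in time. Write $\Z_-=\{-1,-2,\dots\}$. The history
$X_{-\infty:t}$ up to time $t$ generates a $\sigma$-field $\cF_t$. By a shift
of time, we view this history as a \emph{past}, that is, an element of
$\{0,1\}^{I\times\Z_-}$. For a function $f$ of the past, put
\[
f[t]=f(X_{-\infty:t-1}).
\]
The transition probabilities are measurable functions $p_i$ such that
$\P(X_{i,t}=1\mid\cF_{t-1})=p_i[t]$.

Let $\cV$ be the set of finite subsets of $I\times\Z_-$. A function is
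\emph{cylindrical} in $v\in\cV$ if it depends only on the coordinates in $v$.
Put $T(v)=\max\{-s:(j,s)\in v\}$ and $T(\emptyset)=0$. The assumptions of [OR]
are the following.

\begin{assumption}\label{a:ind}
For every $t$, the variables $X_{i,t}$, $i\in I$, are conditionally
independent given $\cF_{t-1}$.
\end{assumption}

\begin{assumption}[Space-time decomposition]\label{a:dec}
For every $i\in I$ there are a probability $\lambda_i$ on $\cV$ and
$[0,1]$-valued functions $p_i^v$, cylindrical in $v$, such that
$p_i(x)=\sum_{v\in\cV}\lambda_i(v)p_i^v(x)$ for every past $x$.
\end{assumption}

\begin{assumption}[Sparsity]\label{a:sparse}
For some $\theta>0$,
$\ \sup_{i\in I}\sum_{v\in\cV}|v|e^{\theta T(v)}\lambda_i(v)<1$.
\end{assumption}

\begin{assumption}\label{a:mu}
For some $\mu>0$, all the functions $p_i$ take values in $[\mu,1-\mu]$.
\end{assumption}

We use one external result, the Azuma--Hoeffding inequality
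(\citealp{Hoe,Azu}; for this form see \citealp[Lemma A.7]{CL}). Let
$D_1,\dots,D_n$ be martingale differences for a filtration $(\cG_k)$. Suppose
that $D_k$ lies in an interval with $\cG_{k-1}$-measurable endpoints and of
length at most a constant $\ell_k$. Then
\begin{equation}\label{e:AH}
\P\Big(\sum_{k=1}^nD_k>w\Big)\le
\exp\Big(-\frac{2w^2}{\sum_{k=1}^n\ell_k^2}\Big),\qquad w>0.
\end{equation}

\section{The Lasso estimator}\label{s:lasso}

Fix a finite set $F\subset I$ of observed neurons, a neuron $i\in F$ and
integers $T>m\ge1$. Let $\underline m=\{-m,\dots,-1\}$. A \emph{dictionary} is
a finite set $\Phi$ of real functions, cylindrical in $F\times\underline m$
and bounded in absolute value by $\|\Phi\|_\infty$. For $a\in\R^\Phi$, let
$f_a=\sum_\varphi a_\varphi\varphi$ and $S(a)=\{\varphi:a_\varphi\ne0\}$. We
write $\|a\|$ and $|a|_1$ for the Euclidean and $\ell_1$ norms, and $a_J$ for
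the vector equal to $a$ on $J$ and to $0$ elsewhere.

Let $\langle f,g\rangle_T=T^{-1}\sum_{t=1}^Tf[t]g[t]$, with seminorm
$\|\cdot\|_T$, and set
\[
G_{\varphi,\varphi'}=\langle\varphi,\varphi'\rangle_T,\qquad
b_\varphi=\frac1T\sum_{t=1}^T\varphi[t]X_{i,t},\qquad
\bar b_\varphi=\langle\varphi,p_i\rangle_T .
\]
Given $\gamma,d>0$, the Lasso estimator of $p_i$ is $\hat f=f_{\hat a}$, where
\begin{equation}\label{e:lasso}
\hat a\in\arg\min_{a\in\R^\Phi}
\{a^\intercal Ga-2a^\intercal b+\gamma d|a|_1\}.
\end{equation}

\subsection{Dictionaries}\label{s:dict}

The dictionaries considered in [OR] are the following.

\paragraph{Short memory.}
The functions are $\varphi_j(x)=\max_{s\in\underline m}x_{j,s}$, for $j\in F$.

\paragraph{Cumulative, with or without spontaneous part.}
Here $m=\eta L$ for integers $\eta,L\ge1$. The functions are
$\varphi_{j,\ell}(x)=\sum_{s=-\eta\ell}^{-\eta(\ell-1)-1}x_{j,s}$, for $j\in F$
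and $1\le\ell\le L$. The spontaneous part, if present, is the additional
function $\varphi_0=1$.

\paragraph{Hawkes.}
This is the cumulative dictionary with $\eta=1$, so that
$\varphi_{j,\ell}(x)=x_{j,-\ell}$.

\subsection{Oracle inequality}

\begin{definition}
A matrix $G$ satisfies $\Inv(\kappa)$ if $a^\intercal Ga\ge\kappa\|a\|^2$ for
all $a$. It satisfies $\RE(\kappa,c,s)$ if $a^\intercal Ga\ge\kappa\|a_J\|^2$
whenever $|J|\le s$ and $|a_{J^c}|_1\le c|a_J|_1$. For $c=\infty$ the last
constraint is dropped.
\end{definition}

\begin{thm}\label{t:oracle}
Let $\gamma\ge2$, $\kappa>0$ and $s\in\mathbb N$. On the event where
$\max_\varphi|b_\varphi-\bar b_\varphi|\le d$ and $G$ satisfies
$\RE(\kappa,\frac{\gamma+2}{\gamma-2},s)$,
\[
\|\hat f-p_i\|_T^2\le\inf_{a:\,|S(a)|\le s}
\Big\{\|f_a-p_i\|_T^2+\frac{(\gamma+2)^2d^2}{4\kappa}|S(a)|\Big\}.
\]
Moreover, for $0<\delta<1$ and
$d_\delta=\|\Phi\|_\infty\sqrt{\log(2|\Phi|/\delta)/(2T)}$, we have
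$\P(\max_\varphi|b_\varphi-\bar b_\varphi|>d_\delta)\le\delta$.
\end{thm}

The real work is to verify the condition on $G$.

\section{Loss of memory and concentration}\label{s:conc}

\subsection{Two lemmas}

Under Assumption \ref{a:sparse}, define
\begin{equation}\label{e:B}
t_0=m+\frac1\theta\log\frac{|F|}{1-e^{-\theta}},\qquad
B_\theta=\Big\lceil t_0+\frac1\theta\Big\rceil .
\end{equation}
Since $m\ge1$, we have $B_\theta\le c(\theta)(m+\log|F|)$ for a constant
$c(\theta)$ depending only on $\theta$. The first lemma says that the observed
window forgets the past in time $B_\theta$.

\begin{lemma}\label{l:forget}
Under Assumptions \ref{a:ind}--\ref{a:sparse}, let $f$ be cylindrical in
$F\times\underline m$ with $|f|\le M$. For every $k\in\Z$, almost surely,
\[
\sum_{t>k}\big|\E(f[t]\mid\cF_k)-\E f[t]\big|\le2MB_\theta .
\]
\end{lemma}

The second lemma turns such a bound into concentration. It does not involve
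the model.

\begin{lemma}\label{l:mart}
Let $g_1,\dots,g_T$ be centered random variables, adapted to $(\cF_t)$, with
$|g_t|\le K$. Let $B\ge1$ be an integer such that
$\sum_{t=k+1}^T|\E(g_t\mid\cF_k)|\le KB$ almost surely for $1\le k\le T$.
Then, for all $x>0$,
\[
\P\bigg(\frac1T\sum_{t=1}^Tg_t>6K\sqrt{\frac{Bx}T}\bigg)\le e^{-x}.
\]
\end{lemma}

\subsection{Concentration}

Write $Z(f)=T^{-1}\sum_{t=1}^T(f[t]-\E f[t])$.

\begin{thm}\label{t:conc}
Under Assumptions \ref{a:ind}--\ref{a:sparse}, let $\cH$ be a finite family of
functions, cylindrical in $F\times\underline m$ and bounded in absolute value
by $M$. For all $x>0$,
\begin{equation}\label{e:scalar}
\P\bigg(\max_{f\in\cH}Z(f)>12M\sqrt{\frac{B_\theta x}T}\bigg)\le|\cH|e^{-x},
\end{equation}
and the spectral norm of the matrix $Z=(Z(fg))_{f,g\in\cH}$ satisfies
\begin{equation}\label{e:matrix}
\P\bigg(\|Z\|>12M^2|\cH|\sqrt{\frac{2B_\theta x}T}\bigg)\le2|\cH|e^{-x}.
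\end{equation}
\end{thm}

This implies Theorems 3 and 4 of [OR]. Those have $m+\log T+\log|F|$ in place
of $m+\log|F|$, an additional term $c'(\theta)/T$ in the probabilities, and a
lower bound on $T$.\footnote{Theorem 4 of [OR] defines $M$ as a bound on the
products $fg$. Homogeneity, and the use made of it in their Theorem 5, show
that a bound on the functions is meant. For $M\ge1$, \eqref{e:matrix} also
implies the literal reading.}

\section{Lower bounds on the Gram matrices}\label{s:gram}

\subsection{Invertibility for general dictionaries}

Besides $\E(G)$, we use the random matrix $\bar G$ in which each term is
conditioned on the history preceding its window:
\[
\bar G_{\varphi,\varphi'}=\frac1T\sum_{t=1}^T
\E\big(\varphi[t]\varphi'[t]\mid\cF_{t-m-1}\big).
\]

\begin{thm}\label{t:inv}
Let $\Phi$ be any dictionary, let $0<\delta<1$, and put
\[
r(B)=12\|\Phi\|_\infty^2\sqrt{\frac{B\log(|\Phi|^2/\delta)}T}.
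\]
\begin{enumerate}
\item[(a)] Under Assumptions \ref{a:ind}--\ref{a:sparse}, if $\E(G)$ satisfies
$\Inv(\kappa')$, then $G$ satisfies $\Inv(\kappa'-|\Phi|r(B_\theta))$ with
probability at least $1-\delta$.
\item[(b)] Without these assumptions, if $\bar G$ satisfies $\Inv(\kappa')$
almost surely, then $G$ satisfies $\Inv(\kappa'-|\Phi|r(m))$ with probability
at least $1-\delta$.
\end{enumerate}
\end{thm}

Since $\log(|\Phi|^2/\delta)\le2(\log|\Phi|+\log\delta^{-1})$, part (a)
implies Theorem 5 of [OR], for every $T$. The hypothesis of part (b) holds for
the dictionaries of Section \ref{s:dict}.

\begin{lemma}\label{l:dict}
Under Assumptions \ref{a:ind} and \ref{a:mu}, $\bar G$ satisfies
$\Inv(\kappa')$ almost surely, with $\kappa'=\mu^{m+1}$ for the short memory
dictionary, and with
\[
\kappa'=\frac1{L+1}\Big(1+\frac{\eta\sqrt{|F|}}\mu\Big)^{-2L}
\]
for the cumulative dictionary, with or without spontaneous part.
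\end{lemma}

\begin{corollary}\label{c:final}
Suppose that Assumptions \ref{a:ind} and \ref{a:mu} hold and that
$|F|\le\log\log T$. Fix an integer $\eta\ge1$, $\gamma\ge2$ and
$\varepsilon>0$, and take $d=d_{1/T}$. Let $\Phi$ be the short memory
dictionary with $m=\eta$, or a cumulative dictionary with $m=\eta L$ and
$L\le\sqrt{\log\log T}$. For $T\ge T_0(\mu,\eta,\varepsilon)$, with
probability at least $1-2/T$,
\[
\|\hat f-p_i\|_T^2\le\inf_{a\in\R^\Phi}\Big\{\|f_a-p_i\|_T^2
+\frac{(\gamma+2)^2\eta^2}4\,|S(a)|\,\frac{(\log T)^{1+\varepsilon}}T\Big\}.
\]
\end{corollary}

This is Corollary 1 of [OR], with the exponent $1+\varepsilon$ in place of an
unspecified constant. It covers the whole range of $L$ and $|F|$ stated there.
(The change of measure in [OR] costs a factor $(2\mu)^{m|F|}$. For $\mu<1/2$,
this yields a power of $\log T$ only when $m|F|=O(\log\log T)$.)

\subsection{Restricted eigenvalues for the Hawkes dictionary}

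\begin{thm}\label{t:RE}
Under Assumptions \ref{a:ind} and \ref{a:mu}, let $\Phi$ be the Hawkes
dictionary without spontaneous part, of size $N=m|F|$, and let $0<\delta<1$.
With probability at least $1-\delta$, for all $c>0$ and $s\le N$, the matrix
$G$ satisfies $\RE(\kappa,c,s)$ with
\[
\kappa=\frac14-(1-2\mu+r_T)\Big(c+\frac12\Big)s,\qquad
r_T=\sqrt{\frac2T\log\frac{N(N+1)}\delta}.
\]
\end{thm}

Theorem 6 of [OR] states this for large $T$, with the constant
$\mu-\mu^2-(1-2\mu+R_T)(1+c)s$, where
$R_T=c_1\sqrt{(m+\log T+\log|F|)\log(N/\delta)/T}$. Our constant is at least
as large. Indeed $\mu-\mu^2\le1/4$, and with $c_1=\sqrt6$ we have $r_T\le R_T$
for $N\ge2$, and also for $N=1$ once $T$ is large. (The computation in [OR]
produces $(1+c)^2$, and the square is dropped in its last line. Theorem
\ref{t:RE} justifies the statement as printed.)

\section{Conclusion}\label{s:concl}

The assumptions of [OR] play separate roles. The sparse decomposition brings
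empirical averages close to their stationary means, through a single
induction. Assumption \ref{a:mu}, with conditional independence, bounds the
Gram matrices of the explicit dictionaries from below, whether or not the
network mixes. The perfect simulation algorithm and the study of genealogies
in [OR] remain of interest for constructing and sampling the process. We
neither use nor reprove them, since all the statements above concern a given
stationary process.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:oracle}}

Fix $a$ with $|S(a)|\le s$, and put $J=S(a)$ and $h=\hat a-a$. Compare
$\hat a$ with $\hat a-\tau h$ in \eqref{e:lasso}, use the convexity of
$|\cdot|_1$, divide by $\tau$ and let $\tau\downarrow0$. This gives
\[
2h^\intercal(G\hat a-b)\le\gamma d(|a|_1-|\hat a|_1)
\le\gamma d(|h_J|_1-|h_{J^c}|_1).
\]
Add $2h^\intercal(b-\bar b)\le2d|h|_1$. The left side becomes
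$2\langle\hat f-f_a,\hat f-p_i\rangle_T$, so
\[
\|\hat f-p_i\|_T^2-\|f_a-p_i\|_T^2+\|f_h\|_T^2
\le(\gamma+2)d|h_J|_1-(\gamma-2)d|h_{J^c}|_1 .
\]
If the right side is nonpositive, we are done. Otherwise RE applies to $h$ and
gives $|h_J|_1\le\sqrt{|J|}\,\|h_J\|\le\sqrt{|J|/\kappa}\,\|f_h\|_T$. The
right side is then at most $\|f_h\|_T^2+(\gamma+2)^2d^2|J|/(4\kappa)$, which
proves the oracle inequality.

Next, $T(b_\varphi-\bar b_\varphi)=\sum_{t=1}^T\varphi[t](X_{i,t}-p_i[t])$ is
a sum of martingale differences to which \eqref{e:AH} applies with
$\ell_t=\|\Phi\|_\infty$. Hence
$\P(|b_\varphi-\bar b_\varphi|>d_\delta)\le\delta/|\Phi|$, and we sum over
$\varphi$. \qed

\subsection{Proof of Lemma \ref{l:forget}}

By stationarity we may take $k=0$. Let $(U_{j,t})_{j\in I,t\ge1}$ be
independent uniform variables on $[0,1]$. For a past $x$, define $Y^x$ by
\[
Y^x_{-\infty:0}=x,\qquad
Y^x_{j,t}=\ind\{U_{j,t}\le p_j(Y^x_{-\infty:t-1})\}\quad(t\ge1).
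\]
By Assumption \ref{a:ind}, the law of $Y^x$ is a version of the conditional
law of $\mathbf X$ given $X_{-\infty:0}=x$. Fix two pasts $x,y$ and put
$\pi_{j,t}=\P(Y^x_{j,t}\ne Y^y_{j,t})$. We claim that
$\pi_{j,t}\le e^{-\theta t}$ for all $j\in I$ and $t\in\Z$.

This is trivial for $t\le0$. Let $t\ge1$ and assume the claim at all earlier
times. The values of $p_j^v$ at two pasts differ by at most $1$, and they
coincide if the pasts agree on $v$. By Assumptions \ref{a:dec} and
\ref{a:sparse},
\begin{align*}
\pi_{j,t}=\E\big|p_j(Y^x_{-\infty:t-1})-p_j(Y^y_{-\infty:t-1})\big|
&\le\sum_{v\in\cV}\lambda_j(v)\sum_{(j',s)\in v}\pi_{j',t+s}\\
&\le e^{-\theta t}\sum_{v\in\cV}\lambda_j(v)|v|e^{\theta T(v)}
\le e^{-\theta t},
\end{align*}
which proves the claim.

The probability that the two copies differ somewhere in
$F\times\{t-m,\dots,t-1\}$ is therefore at most
$|F|e^{-\theta(t-m)}/(1-e^{-\theta})=e^{-\theta(t-t_0)}$. Hence
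\[
\big|\E f(Y^x_{-\infty:t-1})-\E f(Y^y_{-\infty:t-1})\big|
\le2M\min\{1,e^{-\theta(t-t_0)}\}.
\]
Averaging over $y$ under the law of $X_{-\infty:0}$ gives the same bound for
$|\E(f[t]\mid\cF_0)-\E f[t]|$. The bound is nonincreasing in $t$, so its sum
over $t\ge1$ is at most its integral over $[0,\infty)$, which is
$2M(t_0+1/\theta)\le2MB_\theta$. \qed

\subsection{Proof of Lemma \ref{l:mart}}

Let $S_t=g_1+\dots+g_t$, $n=\lceil T/B\rceil$ and $\tau_k=\min(kB,T)$.
Consider the martingale
\[
W_0=\E S_T=0,\qquad W_k=\E(S_T\mid\cF_{\tau_k})\quad(1\le k\le n),
\]
which ends at $W_n=S_T$. By hypothesis, $|W_k-S_{\tau_k}|\le KB$ for
$0\le k\le n$. Also $|S_{\tau_k}-S_{\tau_{k-1}}|\le KB$. Thus
$|W_k-W_{k-1}|\le3KB$.

If $T\ge B$, then $n\le2T/B$, and \eqref{e:AH} applies with $\ell_k=6KB$ and
$\sum_k\ell_k^2\le72K^2BT$. If $T<B$, the only increment is $S_T$, and
$\ell_1=2KT$ satisfies the same bound. In both cases
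$\P(S_T>w)\le\exp(-w^2/(36K^2BT))$. Take $w=6K\sqrt{BTx}$. \qed

\subsection{Proof of Theorem \ref{t:conc}}

By Lemma \ref{l:forget}, Lemma \ref{l:mart} applies to $g_t=f[t]-\E f[t]$ with
$K=2M$ and $B=B_\theta$. A union bound gives \eqref{e:scalar}.

For \eqref{e:matrix}, note that $\|Z\|\le|\cH|\max_{f,g}|Z(fg)|$. Apply
\eqref{e:scalar}, with $2x$ in place of $x$, to the functions $\pm fg$, which
are bounded by $M^2$. With $u=|\cH|e^{-x}$, the probability in
\eqref{e:matrix} is at most $\min(1,2u^2)\le2u$. \qed

\subsection{Proof of Theorem \ref{t:inv}}

In case (a), put $\Delta=G-\E(G)$ and $r=r(B_\theta)$. In case (b), put
$\Delta=G-\bar G$ and $r=r(m)$. For each entry and each sign,
\[
\P(\pm\Delta_{\varphi,\varphi'}>r)\le\delta/|\Phi|^2 .
\]
In case (a) this is \eqref{e:scalar} for the single function
$f=\pm\varphi\varphi'$. In case (b) it is Lemma \ref{l:mart} for
$g_t=f[t]-\E(f[t]\mid\cF_{t-m-1})$, with $K=2\|\Phi\|_\infty^2$ and $B=m$,
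since $\E(g_t\mid\cF_k)=0$ for $t>k+m$.

The matrix $\Delta$ is symmetric. A union bound over $|\Phi|^2$ of these
events thus shows that, with probability at least $1-\delta$, its diagonal
entries are at least $-r$ and its other entries lie in $[-r,r]$. Then
$a^\intercal\Delta a\ge-r|a|_1^2\ge-r|\Phi|\,\|a\|^2$ for all $a$. \qed

\subsection{Proof of Lemma \ref{l:dict}}

Fix $t$ and write $\E'=\E(\,\cdot\mid\cF_{t-m-1})$. It suffices to show that
$\E'(f_a[t]^2)\ge\kappa'\|a\|^2$ almost surely for each fixed $a$. We then
average over $t$ and pass from rational $a$ to all $a$ by continuity.

Let $k\ge t-m$ and $Y=w_0+\sum_{j\in F}w_jX_{j,k}$, where the coefficients are
bounded and $\cF_{k-1}$-measurable. By Assumptions \ref{a:ind} and \ref{a:mu},
\begin{equation}\label{e:var}
\E'(Y^2)\ge\E'\operatorname{Var}(Y\mid\cF_{k-1})
=\E'\sum_{j\in F}w_j^2\,p_j[k](1-p_j[k])\ge\mu^2\sum_{j\in F}\E'(w_j^2).
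\end{equation}

\paragraph{Short memory.}
The variable $f_a[t]$ has this form with $k=t-1$ and
\[
w_j=a_j\ind\{X_{j,s}=0\text{ for }t-m\le s\le t-2\}.
\]
Successive conditioning gives $\E'(w_j^2)\ge\mu^{m-1}a_j^2$, and \eqref{e:var}
concludes.

\paragraph{Cumulative.}
Set $a_0=0$ if there is no spontaneous part, and let
$a^{(\ell)}=(a_{j,\ell})_{j\in F}$. For $1\le\ell\le L+1$, put
\[
Y_\ell=a_0+\sum_{q=\ell}^L\sum_{j\in F}a_{j,q}\varphi_{j,q}[t],\qquad
y_\ell=\sqrt{\E'(Y_\ell^2)},
\]
so that $Y_1=f_a[t]$ and $y_{L+1}=|a_0|$. For $\ell\le L$, \eqref{e:var} with
$k=t-\eta(\ell-1)-1$ gives $\|a^{(\ell)}\|\le y_\ell/\mu$. Since
$|Y_\ell-Y_{\ell+1}|\le\eta\sqrt{|F|}\,\|a^{(\ell)}\|$, the triangle
inequality gives $y_{\ell+1}\le Ay_\ell$, where $A=1+\eta\sqrt{|F|}/\mu$. As
$A\ge1/\mu$, each of the $L+1$ numbers
$|a_0|,\|a^{(1)}\|,\dots,\|a^{(L)}\|$ is at most $A^Ly_1$. Hence
$\|a\|^2\le(L+1)A^{2L}y_1^2$. \qed

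\subsection{Proof of Corollary \ref{c:final}}

Take $\delta=1/T$. Implicit constants depend only on $\mu$ and $\eta$. Lemma
\ref{l:dict} gives
\[
\log(1/\kappa')=O\big(\sqrt{\log\log T}\,\log\log\log T\big)=o(\log\log T).
\]
Since $\|\Phi\|_\infty\le\eta$ and $|\Phi|\le1+(\log\log T)^{3/2}$, we also
have $|\Phi|r(m)=O(T^{-1/2}\log T)$. For large $T$, Theorem \ref{t:inv}(b)
therefore gives $\Inv(\kappa)$ with $\kappa=(\log T)^{-\varepsilon}$, with
probability at least $1-1/T$. This implies $\RE(\kappa,c,|\Phi|)$ for every
$c\le\infty$. Apply Theorem \ref{t:oracle}, noting that
$d_{1/T}^2\le\eta^2(\log T)/T$ as soon as $2|\Phi|\le T$. \qed

\subsection{Proof of Theorem \ref{t:RE}}

Index $\Phi$ by $u=(j,\ell)\in F\times\{1,\dots,m\}$ and put
$\sigma_u(t)=2X_{j,t-\ell}-1$. Add an index $0$ with $\sigma_0(t)=1$, and let
$H_{u,w}=T^{-1}\sum_{t=1}^T\sigma_u(t)\sigma_w(t)$.

Take two distinct indices, named so that $u=(j,\ell)$ and $w$ is either $0$ or
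has lag at least $\ell$. Given $\cF_{t-\ell-1}$, the sign $\sigma_w(t)$ is
either known or, by Assumption \ref{a:ind}, independent of $\sigma_u(t)$. Thus
\[
\big|\E(\sigma_u(t)\sigma_w(t)\mid\cF_{t-\ell-1})\big|
\le|2p_j[t-\ell]-1|\le1-2\mu .
\]
The product $\sigma_u(t)\sigma_w(t)$ is $\cF_{t-\ell}$-measurable and lies in
$[-1,1]$. With $\rho=1-2\mu+r_T$, \eqref{e:AH} therefore gives
$\P(|H_{u,w}|>\rho)\le2e^{-Tr_T^2/2}$. There are $N(N+1)/2$ pairs, so with
probability at least $1-\delta$ we have $|H_{u,w}|\le\rho$ for all $u\ne w$.
We work on this event.

Let $\Gamma_{u,w}=H_{u,w}-H_{u,0}H_{w,0}$, for $u,w\ne0$, be the empirical
covariance matrix of the signs. It is positive semidefinite. Since $H_{u,u}=1$
and $|H_{w,0}|\le1$, its entries differ from those of the identity by at most
$2\rho$. The empirical second moment of $(f_a[t])_{1\le t\le T}$ is
$a^\intercal Ga$, and its empirical variance is $a^\intercal\Gamma a/4$. Hence,
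if $|J|\le s$ and $|a_{J^c}|_1\le c|a_J|_1$,
\begin{align*}
4a^\intercal Ga\ge a^\intercal\Gamma a
&\ge a_J^\intercal\Gamma a_J+2a_J^\intercal\Gamma a_{J^c}\\
&\ge\|a_J\|^2-2\rho\big(|a_J|_1^2+2|a_J|_1|a_{J^c}|_1\big)
\ge\big(1-2\rho(1+2c)s\big)\|a_J\|^2 ,
\end{align*}
where the last step uses $|a_J|_1^2\le s\|a_J\|^2$. Dividing by $4$ gives the
result. \qed

\end{document}
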